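\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,fullpage}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\law}{law}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{The quantum groups of set-theoretic solutions of the Pentagon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16T25, 46L67; Secondary: 22D05, 37A40}
\keywords{pentagon equation, set-theoretic solution, matched pair, multiplicative unitary, locally compact quantum group}

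\begin{document}

\begin{abstract}
A bijective set-theoretic solution $s(x,y)=(xy,\theta_x(y))$ of the Pentagon Equation on a standard measure
space $S$, preserving null sets, defines a multiplicative unitary on $L^2(S)$. We determine all solutions for
which this unitary comes from a quantum group. They are given by an action on $S$ of a locally compact group
$\Gamma$ containing a matched pair $G,A$, together with equivariant maps from $S$ to $\Gamma/G$ and $\Gamma/A$.
They are also characterized by one elementary condition: the laws of $(xy,y)$ and $(y,xy)$ have the same null sets.
It follows that the only locally compact quantum groups with a positivity preserving multiplicative unitary are
the bicrossed products. We also describe all bijective solutions preserving a product probability measure. They
come from exact factorizations of compact groups, and the classification of finite bijective solutions is a special case.
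\end{abstract}

\maketitle

\section*{Introduction}

The Pentagon Equation is one of the basic equations of the theory of quantum groups. It is satisfied by the
canonical element of a Heisenberg double \cite{Ka}, and its invertible solutions on finite-dimensional spaces
encode all finite-dimensional Hopf algebras \cite{Mi}. On a Hilbert space $H$, a unitary operator $V$ on $H\otimes H$
with $V_{12}V_{13}V_{23}=V_{23}V_{12}$ is called a multiplicative unitary \cite{BS93}. Woronowicz \cite{Wo} singled
out the manageable multiplicative unitaries as a class from which a quantum group can be constructed. This class
contains the regular representation of every locally compact quantum group in the sense of Kustermans and Vaes \cite{KV}.

A set-theoretic solution is a map $s\colon S\times S\to S\times S$ with $s_{23}s_{13}s_{12}=s_{12}s_{23}$. One writes
$s(x,y)=(xy,\theta_x(y))$. Solutions on groups were studied in \cite{KS,CMM}. Colazzo, Jespers and Kubat \cite{CJK}
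described the involutive solutions, and Colazzo, Okni\'nski and Van Antwerpen \cite{COV} proved that every finite
bijective solution comes from a matched pair of groups. There is a parallel result for Hopf algebras. Lu, Yan and Zhu
\cite{LYZ} showed that a finite-dimensional complex Hopf algebra with a positive basis is the bicrossed product of a
matched pair. Colazzo and Janssens \cite{CJ} proved that these are also exactly the finite-dimensional Hopf algebras
having a basis that yields a set-theoretic solution. They began the study of the infinite case with cocommutative
Hopf algebras, and observed that operator algebraic structure theorems do not apply directly, because a unitary
equivalence loses track of the set $S$.

Infinite solutions are naturally considered on measure spaces, where a bijective solution $s$ preserving null sets
defines a multiplicative unitary $V_s$. Baaj and Skandalis \cite{BS98} call such maps pentagonal transformations.
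Their theorem, in the corrected form of Baaj, Skandalis and Vaes \cite[Section~5]{BSV}, states that $s$ comes from
a matched pair of locally compact groups provided that the two further maps
\[(x,y)\mapsto(xy,y)\qquad\text{and}\qquad(x,y)\mapsto(x,\theta_x(y))\]
are isomorphisms of measure spaces. Some hypothesis is needed, since $V_s$ may fail to define a quantum group
\cite[Remark~4.5]{BSV}. But these two hypotheses already say that one can divide in $S$. They leave open which
solutions give quantum groups, and whether any quantum group other than a bicrossed product arises in this way.

In this paper we answer both questions. We say that $V_s$ is a \emph{covariant image} of a multiplicative unitary $W$
if it is obtained from $W$ by representing its two legs faithfully and normally; for example, $V_s=W$. The remaining
terms are defined in Section~\ref{sec:def}.

\begin{mthm}
Let $(S,\mu,s)$ be a measurable bijective solution of the Pentagon Equation. The following conditions are equivalent.
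\begin{enumerate}
\item There exist a matched pair $G,A$ in a locally compact group $\Gamma$, a non-singular action of $\Gamma$ on $S$
and equivariant maps $p\colon S\to\Gamma/G$ and $q\colon S\to\Gamma/A$ such that, almost everywhere,
\[s(x,y)=\big(\rho_yx,\ \lambda_{\rho_yx}^{-1}y\big),\]
where $\lambda_x\in A$ and $\rho_y\in G$ are defined by $p(x)=\lambda_xG$ and $q(y)=\rho_yA$.
\item The laws of $(xy,y)$ and $(y,xy)$ have the same null sets.
\item $V_s$ is a covariant image of a manageable multiplicative unitary.
\item $V_s$ is a covariant image of the regular representation of a locally compact quantum group.
\end{enumerate}
In this case the data in {\rm(1)} are unique up to isomorphism, and the quantum group in {\rm(3)} and {\rm(4)} is the
bicrossed product of $G$ and $A$.

Moreover, these conditions hold whenever $s$ preserves the probability measure $\mu\otimes\mu$. Then $\Gamma=GA$ is
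compact, $S$ may be identified with $X\times\Gamma$ for a probability space $X$, and $s$ is the product of the identity
solution on $X$ and the standard solution on $\Gamma$.
\end{mthm}

The theorem gives a locally compact counterpart of the result of Lu, Yan and Zhu (Corollary~\ref{cor:positive}), and its
last part contains the classification in \cite{COV}. The main new steps are Propositions~\ref{pro:division}
and~\ref{pro:quantum}, in which division in $S$ is deduced rather than assumed. Once it is available we obtain the groups
from the Mackey--Weil theorem, following the strategy of \cite{BS98,BSV}. Solutions that fail condition (2) exist
(Example~\ref{exa:affine}), and we do not classify them.

\section{Definitions and examples}\label{sec:def}

All measure spaces are standard, all maps are Borel and all locally compact groups are second countable. We write
$m\sim m'$ if the measures $m,m'$ have the same null sets. An \emph{isomorphism} of measure spaces is a Borel bijection
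between conull sets that preserves null sets in both directions. A non-zero $\sigma$-finite measure is equivalent to a
probability measure, so we always take $\mu$ to be a probability measure on $S$. For a map $F$ on $S^n$ we denote by
$\law(F)$ the image of $\mu^n=\mu^{\otimes n}$ under $F$. A map with values in $S^k$ is \emph{generic} if its law is
equivalent to $\mu^k$. Identities are meant almost everywhere (a.e.), and generic tuples may be substituted into them.

\begin{dfn}
A \emph{measurable bijective solution of the Pentagon Equation}, briefly a \emph{solution of the PE}, is a triple
$(S,\mu,s)$, where $s$ is an automorphism of $(S^2,\mu^2)$ such that $s_{23}s_{13}s_{12}=s_{12}s_{23}$ a.e.
An \emph{isomorphism} of solutions is an isomorphism $f$ of measure spaces with $(f\times f)s=s'(f\times f)$.
\end{dfn}

Every bijective solution on a finite or countable set is an example, with any $\mu$ of full support. We write
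\[s(x,y)=(xy,\theta_x(y))\qquad\text{and}\qquad s^{-1}(u,v)=(\psi_v(u),v\circ u).\]
The PE amounts to the identities
\begin{align}
(xy)z&=x(yz),\label{eq:p1}\\
\theta_x(y)\theta_{xy}(z)&=\theta_x(yz),\label{eq:p2}\\
\theta_{\theta_x(y)}\theta_{xy}(z)&=\theta_y(z).\label{eq:p3}
\end{align}
The tuples $(xy,z)$, $(x,yz)$ and $s_{13}s_{12}(x,y,z)=(xyz,\theta_x(y),\theta_{xy}(z))$ are generic. If $\tau$ is the
flip map then $\tau s^{-1}\tau$ is again a solution, the \emph{dual solution} (cf.\ \cite{COV}). Its multiplication is $\circ$.

Put $\cL=\law(xy,y)$ and $\cR=\law(x,xy)$. These measures play the part of the two divisibility relations of a semigroup.
Let $P_y$ be the image of $\mu$ under $x\mapsto xy$, so that $\cL=\int P_y\otimes\delta_y\,d\mu(y)$.

\begin{dfn}
A solution of the PE is \emph{reversible} if $\cL\sim\tau\cL$.
\end{dfn}

Since $\law(v\circ u,u)\sim\law(y,xy)=\tau\cL$, the dual of a reversible solution is reversible.

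Following \cite[Definition~3.1]{BSV}, a \emph{matched pair} in a locally compact group $\Gamma$ consists of closed subgroups
$G,A$ such that $G\cap A=\{1\}$ and $GA$ is conull in $\Gamma$. The multiplication maps from $G\times A$ and $A\times G$
to $\Gamma$ are then isomorphisms of measure spaces \cite[Proposition~3.2]{BSV}.

Suppose that $\Gamma$ acts on $(S,\mu)$ non-singularly, that is, preserving null sets. Let $p\colon S\to\Gamma/G$ and
$q\colon S\to\Gamma/A$ be equivariant, in the sense that they commute a.e.\ with each element of $\Gamma$. We call
$(\Gamma,G,A,S,p,q)$ a \emph{matched action}. The laws of $p$ and $q$ are quasi-invariant, so they are carried by $AG/G$
and $GA/A$. Hence for a.e.\ $x$ there are unique $\lambda_x\in A$ and $\rho_x\in G$ with $p(x)=\lambda_xG$ and
$q(x)=\rho_xA$. For each $g\in G$ and $a\in A$ we have
\begin{equation}\label{eq:equiv}
\rho_{gx}=g\rho_x\qquad\text{and}\qquad\lambda_{ax}=a\lambda_x.
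\end{equation}
In particular, the laws of $\rho_x$ and $\lambda_x$ are equivalent to the Haar measures of $G$ and $A$.

\begin{pro}[{cf.\ \cite[Section~5]{BSV}}]\label{pro:model}
For every matched action, the formula
\begin{equation}\label{eq:model}
s(x,y)=\big(\rho_yx,\ \lambda_{\rho_yx}^{-1}y\big)
\end{equation}
defines a reversible solution of the PE. It satisfies
\begin{equation}\label{eq:rel}
\rho_{xy}=\rho_y\rho_x,\qquad\lambda_y=\lambda_{xy}\lambda_{\theta_x(y)},\qquad\rho_y\lambda_x=\lambda_{xy}\rho_{\theta_x(y)}.
\end{equation}
\begin{proof}
By Fubini's theorem, $(x,y)\mapsto(\rho_yx,y)$ and $(u,y)\mapsto(u,\lambda_u^{-1}y)$ are automorphisms of $(S^2,\mu^2)$.
So $s$ is an automorphism and $\cL\sim\mu^2$. The first two equalities in \eqref{eq:rel} follow from \eqref{eq:equiv}.
Both sides of the third have image $p(xy)$ in $\Gamma/G$ and image $q(y)$ in $\Gamma/A$. They are equal because
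$G\cap A=\{1\}$. The first equality gives \eqref{eq:p1}, and the other two give
\begin{align*}
\theta_x(y)\theta_{xy}(z)&=\rho_{\theta_{xy}(z)}\lambda_{xy}^{-1}y=\lambda_{xyz}^{-1}\rho_zy=\theta_x(yz),\\
\theta_{\theta_x(y)}\theta_{xy}(z)&=\lambda_{\theta_x(yz)}^{-1}\lambda_{xyz}^{-1}z=\lambda_{yz}^{-1}z=\theta_y(z).\qedhere
\end{align*}
\end{proof}
\end{pro}

\begin{exa}\label{exa:standard}
Let $S_0=\Gamma/G\times\Gamma/A$, with the diagonal action and with $p,q$ the two projections. Write
$\gamma=\pi_G(\gamma)\pi_A(\gamma)$ for $\gamma\in GA$. The map $F(x)=\rho_x^{-1}\lambda_x$ is an isomorphism of measure
spaces from $S_0$ to $\Gamma$. By \eqref{eq:rel} we have $F(\theta_x(y))=\lambda_x^{-1}F(y)$ and
$F(xy)=F(x)\rho_{\theta_x(y)}^{-1}$. So $F$ transforms \eqref{eq:model} into
\[w(x,y)=\big(x\,\pi_G(\pi_A(x)^{-1}y),\ \pi_A(x)^{-1}y\big),\qquad x,y\in\Gamma.\]
We call $(\Gamma,w)$ the \emph{standard solution} of the matched pair. If $A$ is trivial then $w(x,y)=(xy,y)$.
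\end{exa}

\begin{exa}[{cf.\ \cite{KS,BSV}}]\label{exa:affine}
Let $\Gamma$ be the group of affine transformations of $S=\mathbb{R}$, and let $G$ and $A$ be the stabilizers of $0$
and $1$. Both $\Gamma/G$ and $\Gamma/A$ may be identified with $\mathbb{R}$. Taking $p=q=\id$ we get
\[s(x,y)=\Big(xy,\ \frac{y-xy}{1-xy}\Big).\]
Thus $\Gamma$ need not act freely on $S$. The same formula defines bijective solutions on the interval $(0,1)$ and on
its set of rational points. These two solutions are not reversible, because $xy<y$.
\end{exa}

We shall use three standard facts. Sub-$\sigma$-algebras on $S$ are taken modulo $\mu$-null sets.

\begin{itemize}
\item[(F1)] Equivalence of probability measures is a Borel relation. Two probability measures on a product $Y\times Z$
are equivalent if and only if their marginals on $Z$ are equivalent and their conditional measures on $Y$ are a.e.\ equivalent.

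\item[(F2)] Fix a dense sequence $(f_n)$ in $L^2(\mu)$ and put $e_n(\cB)=\|\mathbb{E}(f_n\mid\cB)\|_2$. These numbers
determine the $\sigma$-algebra $\cB$, and they increase with $\cB$. Let $l$ be a map on $S^2$ and let $\cB_x$ be generated
by $l(x,\cdot)$. Conditional expectations given $(x,l(x,y))$ are computed fibre by fibre. Hence $x\mapsto e_n(\cB_x)$ is
measurable, and if $k(x,\cdot)$ is $\cB_x$-measurable for a.e.\ $x$ then $k(x,y)$ is a.e.\ a Borel function of $(x,l(x,y))$.

\item[(F3)] If $m$ is a probability measure on a Polish group then $Q(m)=\{g:gm\sim m\}$ is a Borel subgroup. If $Q(m)$
carries $m$, then it has a locally compact group topology with the same Borel sets, for which $m$ is equivalent to Haar
measure. This is the Mackey--Weil theorem \cite[Theorem~7.1]{Ma57}. Moreover, Borel homomorphisms of Polish groups are
continuous, and a conull subsemigroup of a locally compact group is the whole group.
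\end{itemize}

\section{Reversible solutions of the Pentagon Equation}

In this section $(S,\mu,s)$ is a reversible solution of the PE. We prove that multiplication on the right by a.e.\ element
of $S$ is an automorphism. The idea is that $v\mapsto s^{-1}(u,v)$ identifies $S$ with the space of factorizations of any
given element $u$, and that \eqref{eq:p2} makes this identification respect divisibility. This is the simplicial point of
view on the PE of Dyckerhoff and Kapranov \cite{DK}.

\begin{lem}\label{lem:swap}
We have $\cR\sim\tau\cR$ and $\law(xyz,yz,z)\sim\law(xyz,z,yz)$.
\begin{proof}
Put $u=xyz$, $v=\theta_x(yz)$ and $v'=\theta_{xy}(z)$. The triple $(u,\theta_x(y),v')$ is generic, and $v=\theta_x(y)v'$
by \eqref{eq:p2}. Hence
\begin{equation}\label{eq:uvv}
\law(u,v,v')\sim\mu\otimes\cL\sim\mu\otimes\tau\cL\sim\law(u,v',v).
\end{equation}
Since $s^{-1}(u,v)=(x,yz)$ and $s^{-1}(u,v')=(xy,z)$, we get $\law(x,yz,xy,z)\sim\law(xy,z,x,yz)$. Now apply the maps
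sending $(a,b,c,d)$ to $(a,c)$ and to $(ab,b,d)$.
\end{proof}
\end{lem}

Define a Borel equivalence relation on $S$ by \[y\approx z\iff P_y\sim P_z.\]

\begin{lem}\label{lem:chain}
We have $y\approx z$ for $\cL$-a.e.\ $(y,z)$. Moreover,
$\law(xyz,yz,z)\sim\int\delta_u\otimes P_u\otimes P_u\,d\mu(u)$.
\begin{proof}
In coordinates $(u,t,z)$, the two laws in Lemma~\ref{lem:swap} are $P_t(du)\,\cL(dt,dz)$ and $P_z(du)\,\tau\cL(dt,dz)$.
So the first claim follows from (F1). Using reversibility twice, and then the first claim, we obtain
\begin{align*}
P_t(du)\,\cL(dt,dz)&\sim P_t(du)P_t(dz)\,\mu(dt)=P_t(dz)\,\cL(du,dt)\\
&\sim P_t(dz)P_u(dt)\,\mu(du)\sim P_u(dz)P_u(dt)\,\mu(du).\qedhere
\end{align*}
\end{proof}
\end{lem}

\begin{lem}\label{lem:kernel}
For a.e.\ $(y,z)$ there is a map $h\colon S\to S$ such that $xy=h(x(yz))$ for a.e.\ $x$.
\begin{proof}
Let $\cB_y$ be the $\sigma$-algebra generated by $x\mapsto xy$. By \eqref{eq:p1} we have $\cB_{yz}\subseteq\cB_y$ for
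a.e.\ $(y,z)$. Thus $e_n(\cB_{y'})\leq e_n(\cB_y)$ for $\cR$-a.e.\ $(y,y')$. Since $\cR\sim\tau\cR$, the opposite inequality
holds as well. By (F2) we get $\cB_{yz}=\cB_y$, which is the claim.
\end{proof}
\end{lem}

\begin{pro}\label{pro:division}
For a.e.\ $y\in S$, the maps $x\mapsto xy$ and $x\mapsto x\circ y$ are automorphisms of $(S,\mu)$.
\begin{proof}
By duality it is enough to treat the first map. We begin by showing that $\approx$ has a conull class.
From \eqref{eq:uvv} and Lemma~\ref{lem:chain} we know that
\begin{equation}\label{eq:star}
\theta_x(yz)\approx\theta_{xy}(z).
\end{equation}

We claim that there is a map $b\colon S^2\to S$ such that
\begin{equation}\label{eq:b}
\theta_x(t)\approx b(xt,t)\qquad\text{for a.e.\ }(x,t).
\end{equation}
Let $K_{u,t}$ be the conditional law of $x$, under $\mu^2$, given that $(xt,t)=(u,t)$. Choose $(x,y,z)$ with law $\mu^3$,
put $t=yz$, and then choose $x'$ with law $K_{xt,t}$. The triple $(x',y,z)$ also has law $\mu^3$, and $x't=xt$ almost surely.
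By Lemma~\ref{lem:kernel}, $x'y=xy$ almost surely. Applying \eqref{eq:star} to both triples we get
$\theta_x(t)\approx\theta_{xy}(z)\approx\theta_{x'}(t)$. As $(x,yz)$ is generic, it follows that
$\theta_x(t)\approx\theta_{x'}(t)$ for a.e.\ $(x,t)$ and $K_{xt,t}$-a.e.\ $x'$. Write $K_{u,t}$ as the image of Lebesgue
measure on $[0,1]$ under $\chi(u,t,\cdot)$, with $\chi$ a Borel map. By Fubini's theorem, for a.e.\ $c\in[0,1]$ the map
$b(u,t)=\theta_{\chi(u,t,c)}(t)$ satisfies \eqref{eq:b}. This proves the claim.

By \eqref{eq:star} and \eqref{eq:b} we have $b(xyz,yz)\approx b(xyz,z)$. So Lemma~\ref{lem:chain} gives
\[b(u,t)\approx b(u,z)\qquad\text{for a.e.\ $u$ and $(P_u\otimes P_u)$-a.e.\ }(t,z).\]
Substituting $(x,t)=s^{-1}(u,v)$ in \eqref{eq:b}, we get $v\approx b(u,v\circ u)$. Furthermore,
$\law(u,v\circ u)\sim\cL\sim\tau\cL$. By (F1), for a.e.\ $u$ the image of $\mu$ under $v\mapsto v\circ u$ is equivalent
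to $P_u$. Therefore
\[v\approx b(u,v\circ u)\approx b(u,v'\circ u)\approx v'\qquad\text{for $\mu^3$-a.e.\ }(u,v,v').\]
Hence almost all the measures $P_v$ are equivalent to one another, and so to their average $\law(xy)$. We conclude that
$P_v\sim\mu$ for a.e.\ $v$.

Finally, take a typical pair $(y,z)$ and a map $h$ as in Lemma~\ref{lem:kernel}. Then $h((xy)z)=xy$ for a.e.\ $x$.
In other words, $h(cz)=c$ for $P_y$-a.e.\ $c$, and thus for $\mu$-a.e.\ $c$. So $c\mapsto cz$ is injective on a conull set.
It sends $\mu$ to $P_z\sim\mu$, and hence it is an automorphism.
\end{proof}
\end{pro}

\section{A description of all reversible solutions of the PE}

In this section we recover a matched action from a reversible solution $(S,\mu,s)$. We give the full argument, since
\cite{BS98,BSV} also use a hypothesis on the maps $\theta_x$.

The automorphisms of $(S,\mu)$, taken modulo null sets, form a Polish group $\Aut(S,\mu)$. By Proposition~\ref{pro:division},
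the formulas $\rho_y(x)=xy$ and $\lambda_u(v)=v\circ u$ define, a.e., Borel maps $\rho,\lambda\colon S\to\Aut(S,\mu)$.
Since $y=\theta_x(y)\circ(xy)$, the solution is given by \eqref{eq:model}. Put $\nu=\law(\rho_y)$, $\alpha=\law(\lambda_x)$
and $m=\nu*\alpha$.

\begin{lem}\label{lem:groups}
The identities \eqref{eq:rel} hold in $\Aut(S,\mu)$. The groups $G=Q(\nu)$, $A=Q(\alpha)$ and $\Gamma=Q(m)$ carry $\nu$,
$\alpha$ and $m$, respectively. Moreover, $G,A\subseteq\Gamma$ and $GA$ is conull in $\Gamma$.
\begin{proof}
The first two identities in \eqref{eq:rel} express the associativity of the two multiplications. By \eqref{eq:p2} we have
$yz=(\theta_x(y)\theta_{xy}(z))\circ(xyz)$. Substituting $(x,y)=s^{-1}(u,c)$, we get $(c\circ u)z=(c\,\theta_u(z))\circ(uz)$
for a.e.\ $(c,u,z)$. This is the third identity.

For a.e.\ $y$, the measure $\rho_y\nu$ is the image of $P_y\sim\mu$ under $\rho$. So $\rho_y\in G$, and dually
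$\lambda_y\in A$. Because $(xy,\theta_x(y))$ is generic, the third identity gives $m=\nu*\alpha\sim\alpha*\nu$. The first
of these expressions shows that $G\subseteq\Gamma$, and the second that $A\subseteq\Gamma$. Finally, $m(GA)=1$.
\end{proof}
\end{lem}

By (F3), the groups $G$, $A$ and $\Gamma$ are locally compact and the inclusions are continuous. By Mackey's point
realization theorem \cite{Ma62}, after replacing $(S,\mu)$ by an isomorphic space, the inclusion
$\Gamma\subseteq\Aut(S,\mu)$ comes from a Borel action on $S$. The elements $g\in G$ for which $\rho_{gx}=g\rho_x$
a.e.\ form a subsemigroup, which is conull by \eqref{eq:rel}. The same holds for $A$. Hence \eqref{eq:equiv} is true for
all $g\in G$ and $a\in A$.

\begin{lem}\label{lem:matched}
The groups $G$ and $A$ form a matched pair in $\Gamma$.
\begin{proof}
Put $h(u,g)=\lambda_u^{-1}g\lambda_{g^{-1}u}$ for $u\in S$ and $g\in G$. Substituting $x=\rho_y^{-1}u$ in the third
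identity of \eqref{eq:rel}, we get
\begin{equation}\label{eq:h}
\rho_{\lambda_u^{-1}y}=h(u,\rho_y)\qquad\text{for a.e.\ }(u,y).
\end{equation}
Let $\cC$ be the $\sigma$-algebra generated by $y\mapsto\rho_y$. Then $a\cC$ is generated by $y\mapsto\rho_{a^{-1}y}$.
By \eqref{eq:h}, the subsemigroup $\{a\in A:a\cC\subseteq\cC\}$ is conull, so it equals $A$. Hence $a\cC=\cC$ for all
$a\in A$. Using \eqref{eq:h} again, we see that for a.e.\ $u$ the map $h(u,\cdot)$ is injective on a conull subset of $G$.
If $k\in G\cap A$ then \eqref{eq:equiv} yields
\[h(u,gk)=\lambda_u^{-1}gk\lambda_{k^{-1}g^{-1}u}=h(u,g)\qquad\text{for a.e.\ }(u,g).\]
Right translation by $k$ preserves the null sets of $G$. So $gk=g$ for some $g$, and thus $G\cap A=\{1\}$.

Now $\pi_A(ga)=a$ defines a Borel map on the conull set $GA$, invariant under left translation by $G$. The elements of
$\Gamma$ whose left translations fix a given Borel map a.e.\ form a closed subgroup. So, if $\gamma$ lies in the closure
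of $G$, then $\gamma ga=g'a$ for some $g,g'\in G$ and $a\in A$. Hence $\gamma\in G$, and $G$ is closed. The same argument
with the conull set $AG=(GA)^{-1}$ shows that $A$ is closed. By (F3), the topologies of $G$ and $A$ are the induced ones.
\end{proof}
\end{lem}

An \emph{isomorphism} of matched actions consists of an isomorphism of locally compact groups respecting the two subgroups,
and an equivariant isomorphism of measure spaces compatible with the maps $p$ and $q$.

\begin{thm}\label{thm:reversible}
Formula \eqref{eq:model} gives a bijection from the isomorphism classes of matched actions onto the isomorphism classes of
reversible solutions of the PE.
\begin{proof}
Given a reversible solution, construct $\Gamma,G,A$ as above and put $p(x)=\lambda_xG$ and $q(y)=\rho_yA$. If
$s(x,y)=(u,v)$ then $\rho_y\lambda_x=\lambda_u\rho_v$, and so
\[p(\rho_yx)=\lambda_u\rho_vG=\rho_yp(x)\qquad\text{and}\qquad q(\lambda_uv)=\rho_y\lambda_xA=\lambda_uq(v).\]
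Thus $p$ commutes with a.e.\ element of $G$, and hence with all of $G$. By \eqref{eq:equiv} it also commutes with $A$.
As $GA$ is conull, $p$ is $\Gamma$-equivariant. The same holds for $q$. So the solution comes from a matched action.

This matched action depends only on the solution. It remains to check that, if the solution is defined by a matched action
$(\Gamma,G,A,S,p,q)$, then the construction returns that action. The point $(aG,gA)$ lies in the $\Gamma$-orbit of $(G,A)$
exactly when $a^{-1}g\in GA$. So this orbit is conull in $\Gamma/G\times\Gamma/A$, and it is free. An element of $\Gamma$
that is trivial in $\Aut(S,\mu)$ fixes $(p(x),q(y))$ for a.e.\ $(x,y)$, and therefore equals $1$. Hence $\Gamma$ embeds in
$\Aut(S,\mu)$. The measures $\nu$, $\alpha$ and $m$ are equivalent to the Haar measures of $G$, $A$ and $\Gamma$. So these
groups are conull subgroups of $Q(\nu)$, $Q(\alpha)$ and $Q(m)$. By (F3) they coincide with them as topological groups.
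The maps $p$ and $q$ are then recovered from $\lambda$ and $\rho$.
\end{proof}
\end{thm}

When the factorization of $\Gamma$ is exact, the action contributes only a trivial factor.

\begin{pro}\label{pro:split}
If $\Gamma=GA$ then the solution \eqref{eq:model} is isomorphic to $(X,\id)\times(\Gamma,w)$ for a probability space $X$.
If, in addition, $\Gamma$ is compact and preserves $\mu$, then the isomorphism can be chosen to preserve the probability measures.
\begin{proof}
The orbit map $\Gamma\to S_0=\Gamma/G\times\Gamma/A$ is now a bijection, so $(p,q)$ gives an equivariant map
$f\colon S\to\Gamma$. We may assume that $f$ is strictly equivariant on an invariant conull Borel set
\cite[Proposition~B.5]{Zi}. With $X=f^{-1}(1)$, the map $(\xi,\gamma)\mapsto\gamma\xi$ identifies this set with $X\times\Gamma$.
The measure $\mu$ is equivalent to $\int\gamma\mu\,dm(\gamma)$, for any probability measure $m$ in the Haar class. Hence it is
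equivalent to the product of its marginal on $X$ and Haar measure. In the compact invariant case it equals this product.
As $p$, $q$ and the action involve only the second factor, the result follows from Example~\ref{exa:standard}. Note that the map
$F$ in that example preserves the invariant probability measures when $\Gamma$ is compact.
\end{proof}
\end{pro}

\section{Measure preserving solutions}

In this section we show that reversibility is automatic in the presence of an invariant product probability measure.

\begin{thm}\label{thm:pmp}
Assume that $(S,\mu,s)$ is a solution of the PE and that $s$ preserves $\mu\otimes\mu$. Then there exist a compact group
$\Gamma$, closed subgroups $G,A$ with $\Gamma=GA$ and $G\cap A=\{1\}$, a probability space $X$, and a measure preserving isomorphism
\[(S,s)\cong(X,\id)\times(\Gamma,w).\]
The triple $(\Gamma,G,A)$ is unique up to isomorphism. Conversely, every such product is a measure preserving solution.
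\begin{proof}
Define $(Pf)(y)=\int f(xy)\,d\mu(x)$. Since $\law(xy)=\mu$, the operator $P$ is a contraction of $L^2(\mu)$, and $P^2=P$
by \eqref{eq:p1}. An idempotent contraction of a Hilbert space is self-adjoint. This means that $\cL=\tau\cL$. So the solution
is reversible, it comes from a matched action by Theorem~\ref{thm:reversible}, and $\cL\sim\mu^2$.

If $f$ is real and $Pf=f$ then $\int(f(xy)-f(y))^2\,d\mu^2=2\|f\|_2^2-2\langle Pf,f\rangle=0$. As $\cL\sim\mu^2$, such an $f$
is constant. Hence $P$ is the projection onto the constants, that is, $P_y=\mu$ for a.e.\ $y$. So a.e.\ element of $G$ preserves
$\mu$, and then all of $G$ does. By \eqref{eq:equiv}, $\law(\rho_y)$ is a left invariant probability measure on $G$. Thus $G$ is
compact. The dual solution also preserves $\mu\otimes\mu$, so $A$ is compact and preserves $\mu$. The complement of $GA$ is
open and null, and therefore empty. Now apply Proposition~\ref{pro:split}. Uniqueness follows from Theorem~\ref{thm:reversible}.

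Conversely, $w$ is the composite of $(x,y)\mapsto(x,\pi_A(x)^{-1}y)$ and $(x,v)\mapsto(x\pi_G(v),v)$. Both maps preserve Haar
measure when $\Gamma$ is compact.
\end{proof}
\end{thm}

The finite case of the next corollary is the main theorem of \cite{COV}.

\begin{cor}
A bijective solution on a finite or countable set $S$ is isomorphic to $(X,\id)\times(\Gamma,w)$, for a set $X$ and an exact
factorization $\Gamma=GA$ of a group, if and only if $y\in Sxy$ for all $x,y\in S$. This is always so when $S$ is finite.
\begin{proof}
For $\mu$ of full support, the condition is reversibility. In the corresponding matched action, the laws of $\rho_y$ and
$\lambda_x$ are atomic. So $G$, $A$ and $\Gamma$ are discrete, $\Gamma=GA$, and Proposition~\ref{pro:split} applies. The
converse follows from Proposition~\ref{pro:model}. If $S$ is finite then $s$ preserves the uniform measure, and we use
Theorem~\ref{thm:pmp}.
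\end{proof}
\end{cor}

\section{Multiplicative unitaries and quantum groups of solutions of the PE}

Let $(S,\mu,s)$ be an arbitrary solution of the PE. Put $H=L^2(S,\mu)$, and let $D=L^\infty(S,\mu)$ act on $H$ by multiplication.
Define $V_s\xi=J^{1/2}\cdot(\xi\circ s)$ on $H\otimes H$, where $J>0$ is the Radon--Nikodym derivative that makes $V_s$ unitary.
Then $V_s$ is a multiplicative unitary, and
\begin{equation}\label{eq:conj}
\big(V_s(f\otimes1)V_s^*\big)(x,y)=f(xy)\qquad\text{for }f\in D.
\end{equation}
In this section we determine when $V_s$ comes from a quantum group. Tensor products of algebras are von Neumann tensor products.

For a multiplicative unitary $W$, let $M_1(W)$ and $M_2(W)$ be the $\sigma$-weak closures of the spaces of slices
$(\id\otimes\omega)(W)$ and $(\omega\otimes\id)(W)$, with $\omega$ normal. One calls $W$ \emph{manageable} \cite{Wo} if there are
an injective positive self-adjoint operator $Q$ and a unitary $\widetilde W$ such that $W$ commutes with $Q\otimes Q$ and
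\[\langle W(\zeta\otimes\eta),\xi\otimes\eta'\rangle=\langle\widetilde W(\overline\xi\otimes Q^{-1}\eta),\overline\zeta\otimes Q\eta'\rangle\]
whenever the right-hand side is defined. We need only the following consequences of manageability. For (W1) and (W2) see
\cite[Theorem~1.5]{Wo} and also \cite{SW}; for (W3) see \cite[Section~2]{MRW}.
\begin{itemize}
\item[(W1)] $M_1(W)$ and $M=M_2(W)$ are von Neumann algebras, $W\in M_1(W)\otimes M$, and $\Delta(a)=W(a\otimes1)W^*$ maps $M$
into $M\otimes M$. We call $(M,\Delta)$ the quantum group of $W$.
\item[(W2)] There are a normal involutive $*$-anti-automorphism $R$ of $M$ and a continuous one-parameter automorphism group
$(\beta_t)$ commuting with $R$, such that the antipode $\kappa=R\beta_{i/2}$ sends $(\omega\otimes\id)(W)$ to
$(\omega\otimes\id)(W^*)$ for every normal $\omega$. Moreover, $\Delta R$ is the flip of $(R\otimes R)\Delta$.
\item[(W3)] If $a\in M$ and $\Delta(a)=1\otimes a$ then $a$ is a scalar.
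\end{itemize}
The right regular representation of a locally compact quantum group is manageable, and its quantum group is the given one
\cite{KV}, \cite[Section~2]{BSV}.

\begin{dfn}[{cf.\ \cite[Section~2]{BSV}}]
A multiplicative unitary $V$ on $H$ is a \emph{covariant image} of a manageable multiplicative unitary $W$ if
$V=(\pi_1\otimes\pi_2)(W)$ for faithful normal unital representations $\pi_i$ of $M_i(W)$ on $H$.
\end{dfn}

In this situation $M_2(V)=\pi_2(M_2(W))$. The map $\Delta(a)=V(a\otimes1)V^*$ sends $(\omega\otimes\id)(V)$ to
$(\omega\otimes\id\otimes\id)(V_{12}V_{13})$, and the same formula holds for $W$. So $\pi_2$ intertwines the two maps $\Delta$.
In particular, $V$ determines the quantum group of $W$ up to isomorphism.

\begin{lem}\label{lem:Q}
Let $V$ be a covariant image on $H$ of a manageable multiplicative unitary, and put $M=M_2(V)$.
\begin{enumerate}
\item For all $\omega$ in a norm dense subset of $B(H)_*$ there is $\omega'\in B(H)_*$ with
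$(\id\otimes\omega)(V)^*=(\id\otimes\omega')(V)$.
\item If $e\in M$ is a projection and $\Delta(e)\leq1\otimes e$ then $e=0$ or $e=1$.
\end{enumerate}
\begin{proof}
The restriction map $B(H)_*\to M_*$ is onto and open, so it is enough to treat a manageable $V$ and functionals in $M_*$.

(1) The $\omega\in M_*$ for which $t\mapsto\omega\beta_t$ extends to an entire function $z\mapsto\omega_z\in M_*$ are dense.
For such $\omega$, the normal functional $\omega'=\omega_{i/2}R$ extends $\omega\kappa$. By (W2) we get
$(\id\otimes\omega')(V)=(\id\otimes\omega)(V^*)=(\id\otimes\overline\omega)(V)^*$, where $\overline\omega(a)=\overline{\omega(a^*)}$.

(2) The projection $e'=R(e)$ satisfies $V(e'\otimes1)V^*\leq e'\otimes1$. This says that $e'H$ is invariant under $M_1(V)$.
As $M_1(V)$ is self-adjoint, it commutes with $e'$. Hence $\Delta(e')=e'\otimes1$ and $\Delta(e)=1\otimes e$. Now use (W3).
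\end{proof}
\end{lem}

In the next three statements we assume that $V=V_s$ is a covariant image of a manageable multiplicative unitary. We translate
the two parts of Lemma~\ref{lem:Q} into properties of the multiplication of $S$.

\begin{lem}\label{lem:R}
We have $\cR\sim\tau\cR$.
\begin{proof}
Write $\omega\in B(H)_*$ as $\omega(a)=\sum_i\langle a\xi_i,\eta_i\rangle$, with $\sum_i\|\xi_i\|\|\eta_i\|=\|\omega\|$.
The function $k=\sum_iV(1\otimes\xi_i)\cdot\overline{(1\otimes\eta_i)}$ has norm at most $\|\omega\|$ in $L^1(\mu^2)$. Let
$K_\omega$ be the image of the complex measure $k\mu^2$ under $(x,y)\mapsto(x,xy)$. Then $K_\omega\ll\cR$,
$\|K_\omega\|\leq\|\omega\|$, and
\[\langle(\id\otimes\omega)(V)f,h\rangle=\int\overline{h(x)}f(x')\,dK_\omega(x,x')\]
for bounded Borel functions $f,h$. This formula determines $K_\omega$, so $K_\omega$ is linear in $\omega$. If $\omega$ and
$\omega'$ are as in Lemma~\ref{lem:Q}(1), it shows that $K_\omega=\tau\overline{K_{\omega'}}\ll\tau\cR$. By density,
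$K_\omega\ll\tau\cR$ for every $\omega$. For the vector state of the constant function $1$ we have $k=J^{1/2}>0$, and so
$K_\omega\sim\cR$. Thus $\cR\ll\tau\cR$. Applying $\tau$ gives the opposite relation.
\end{proof}
\end{lem}

\begin{lem}\label{lem:cancel}
The following statements hold.
\begin{enumerate}
\item If $f\colon S\to[0,1]$ satisfies $f(xy)=f(y)$ a.e., then $f$ is a.e.\ constant.
\item There are maps $r\colon S\to[0,1]$, $\Pi\colon S\times[0,1]\to S$ and $\Psi\colon S^2\to[0,1]$ such that
\[xy=\Pi(x,r(y))\qquad\text{and}\qquad r(y)=\Psi(x,xy).\]
\end{enumerate}
\begin{proof}
Put $M=M_2(V)$ and $N=D\cap M$. By \eqref{eq:conj} and Lemma~\ref{lem:Q}(2), applied to the sets $\{f>t\}$,
\begin{equation}\label{eq:mono}
\text{a real function $f\in N$ with $f(xy)\leq f(y)$ a.e.\ is constant.}
\end{equation}

(1) Since $V\in B(H)\otimes M$, we have $1\otimes f=V(f\otimes1)V^*\in B(H)\otimes M$. So $f\in N$, and \eqref{eq:mono} applies.

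(2) Choose a map $\varphi\colon S\to[0,1]$ generating the von Neumann algebra $N$. We have
\begin{align*}
V(D\otimes1)V^*&\subseteq(D\otimes D)\cap(B(H)\otimes M)=D\otimes N,\\
V(N\otimes1)V^*&\subseteq(D\otimes D)\cap(M\otimes M)=N\otimes N.
\end{align*}
By \eqref{eq:conj}, this means that $xy$ is a function of $(x,\varphi(y))$ and that $\varphi(xy)$ is a function of
$(\varphi(x),\varphi(y))$.

Let $\cB_x$ be generated by $y\mapsto\varphi(xy)$. It depends only on $\varphi(x)$, so the bounded functions
$x\mapsto e_n(\cB_x)$ belong to $N$. Since $\varphi((cx)y)=\varphi(c(xy))$ is a function of $(\varphi(c),\varphi(xy))$, we have
$\cB_{cx}\subseteq\cB_x$ for a.e.\ $(c,x)$. By \eqref{eq:mono} and (F2), there is a $\sigma$-algebra $\cB$ with $\cB_x=\cB$ for
a.e.\ $x$. Let $r$ generate $\cB$. For a.e.\ $x$, the map $r$ is a function of $y\mapsto xy$, and so (F2) provides $\Psi$.

Furthermore, $(cx)y=c(xy)$ is a function of $(c,\varphi(xy))$. So $y\mapsto(cx)y$ is $\cB$-measurable for a.e.\ $(c,x)$. As $cx$
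is generic, $y\mapsto xy$ is $\cB$-measurable for a.e.\ $x$. Now (F2) provides $\Pi$.
\end{proof}
\end{lem}

\begin{pro}\label{pro:quantum}
We have $\cL\sim\mu^2$. In particular, the solution is reversible.
\begin{proof}
We show that $\iota(x,y)=\Psi(xy,x)$ behaves as an inverse of $r(y)$ that does not depend on $x$. Let
\[E=\{(x,x')\in S^2:\Psi(cx,cx')=\Psi(x,x')\text{ for a.e.\ }c\}.\]
Since $\Psi(cx,c(xy))=\Psi(cx,(cx)y)=r(y)=\Psi(x,xy)$, the set $E$ is conull for $\cR$. By Lemma~\ref{lem:R} it is conull for
$\tau\cR$. So $(xy,x)\in E$ for a.e.\ $(x,y)$, that is, $\iota(cx,y)=\iota(x,y)$. By Lemma~\ref{lem:cancel}(1), the map
$\iota(\cdot,y)$ is a.e.\ constant for a.e.\ $y$. Because $\iota(x,y)=\Psi(\Pi(x,r(y)),x)$, its value is $j(r(y))$ for some Borel
map $j\colon[0,1]\to[0,1]$.

Thus $\Psi(x',x)=j(\Psi(x,x'))$ for $\cR$-a.e.\ $(x,x')$. By Lemma~\ref{lem:R} we may interchange $x$ and $x'$, and we get
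$r(y)=j(\iota(x,y))$. Put $\nu=\law(r)$. The map $(x,x')\mapsto(x,\Psi(x,x'))$ sends $\cR$ to $\mu\otimes\nu$, and it sends
$\tau\cR$ to $\law(xy,\iota(x,y))$. These two images are therefore equivalent. Applying $\id\times j$, we obtain
\[\law(xy,r(y))\sim\mu\otimes j_*\nu.\]
By (F1), for $\nu$-a.e.\ $t$ the image of $\mu$ under $\Pi(\cdot,t)$ is equivalent to $\mu$. For $t=r(y)$ this image is $P_y$.
Hence $P_y\sim\mu$ for a.e.\ $y$, as claimed.
\end{proof}
\end{pro}

For the converse, recall that the unitary $V_w$ of the standard solution is the right regular representation of a locally
compact quantum group, the \emph{bicrossed product} of the matched pair $G,A$; see \cite[Definition~3.3]{BSV} and
\cite[Theorem~2.13]{VV}.

\begin{pro}\label{pro:converse}
If $s$ is the solution defined by a matched action then $V_s$ is a covariant image of $V_w$.
\begin{proof}
Let $I=[0,1]$, with Lebesgue measure and the trivial action. We claim that $S\times I$, as a $G$-space equipped with the map $p$,
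does not depend on $S$ up to isomorphism. As a measure space, $I$ is isomorphic to $G\times I$. The map
\[(x,g)\mapsto(g',x')=\big(\rho_xg,\ (\rho_xg)^{-1}x\big)\]
is an isomorphism $S\times G\to G\times S$. It turns the action of $G$ on $x$ into left translation on $g'$, and $p(x)=g'p(x')$.
Next, the conditional measures of $S\times I$ over $\Gamma/G$ have no atoms. By Rokhlin's theorem \cite{Ro}, $S\times I$ is
isomorphic to $\Gamma/G\times I$ as a measure space over $\Gamma/G$. Altogether,
\[S\times I\cong S\times G\times I\cong G\times S\times I\cong G\times\Gamma/G\times I,\]
where $G$ acts on the first factor of the last space and $p$ becomes $(g,c,t)\mapsto gc$. This proves the claim. The same
argument applies to $A$ and $q$.

So there are isomorphisms $f_1,f_2\colon S\times I\to S_0\times I$ such that $f_1$ respects $p$ and the action of $G$, while
$f_2$ respects $q$ and the action of $A$. Formula \eqref{eq:model} uses only the first structure on the variable $x$, and only
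the second on $y$. Hence $f_1\times f_2$ intertwines the solutions on $S\times I$ and $S_0\times I$. By Example~\ref{exa:standard},
we obtain unitaries $U_1,U_2\colon H\otimes L^2(I)\to L^2(\Gamma)\otimes L^2(I)$ with
\[(U_1\otimes U_2)(V_s)_{13}(U_1\otimes U_2)^*=(V_w)_{13}.\]
Taking slices, we get $U_i^*(M_i(V_w)\otimes1)U_i=M_i(V_s)\otimes1$. The formula $\pi_i(a)\otimes1=U_i^*(a\otimes1)U_i$
defines the required representations.
\end{proof}
\end{pro}

\begin{thm}\label{thm:quantum}
For a solution $(S,\mu,s)$ of the PE, the following are equivalent: the solution is reversible; $V_s$ is a covariant image of
the regular representation of a locally compact quantum group; $V_s$ is a covariant image of a manageable multiplicative unitary.
In this case the quantum group is the bicrossed product of the matched pair determined by the solution.
\begin{proof}
The first condition implies the second by Theorem~\ref{thm:reversible} and Proposition~\ref{pro:converse}. The second implies the
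third because regular representations are manageable. The third implies the first by Proposition~\ref{pro:quantum}. The last
statement holds because $V_s$ determines the quantum group.
\end{proof}
\end{thm}

Theorems~\ref{thm:reversible}, \ref{thm:pmp} and~\ref{thm:quantum} together give the theorem stated in the Introduction.
Our last result does not mention set-theoretic solutions. An operator on an $L^2$-space is \emph{positivity preserving} if it
maps non-negative functions to non-negative functions.

\begin{cor}\label{cor:positive}
Let $W$ be a manageable multiplicative unitary, for instance the regular representation of a locally compact quantum group.
Assume that $W$, or a covariant image of $W$, is a positivity preserving operator on $L^2(S\times S)$ for some standard measure
space $S$. Then the quantum group of $W$ is the bicrossed product of a matched pair of locally compact groups. In particular,
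it has left and right Haar weights. Every such bicrossed product arises in this way.
\begin{proof}
Let $V$ be the positivity preserving unitary. Its inverse $V^*$ is also positivity preserving, so $V$ is a lattice automorphism
of the real space $L^2(S\times S)$. It therefore permutes the subspaces $L^2(E)$, $E\subseteq S\times S$, and the resulting
automorphism of the measure algebra comes from an automorphism $s$ of $(S^2,\mu^2)$. Then $V_s^*V$ is a positivity preserving
unitary multiplication operator, so $V=V_s$. Since $V$ is multiplicative, $s$ is a solution of the PE, and
Theorem~\ref{thm:quantum} applies. For the last statement take $W=V_w$.
\end{proof}
\end{cor}

\end{document}
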